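\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bx}{\bar{x}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\fp}{\mathop{\rm f.p.}}
\newcommand{\he}{\hat{\varepsilon}}
\newcommand{\hz}{\hat{z}}
\newcommand{\bR}{{\bf R}}

\begin{document}

\title{Bound and Radiation Fields in Rindler and de Sitter Frames of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirayama's radiation formula for the four-dimensional Rindler frame is
extended to every spacetime dimension $D\ge4$, and to the static frame of
de Sitter spacetime. We obtain the exact power that a point charge sends
through the horizon, with no restriction to slow motion, and split the
energy-momentum tensor into bound and emitted parts accordingly. For even
$D$ the power is local in time and the bound energy is a state function of
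the charge; the six-dimensional Rindler formula is given in closed form.
In every dimension, the motions with no radiation are exactly those with
$\alpha^\mu=0$, where $\alpha^\mu$ is the acceleration relative to the
frame. For odd $D$, and a charge that initially has $\alpha^\mu=0$, we
prove more: if the power vanishes at a single instant, then $\alpha^\mu$
vanishes on the whole earlier history. Such a charge, once disturbed,
never stops radiating.
\end{abstract}

\section{Introduction}

The retarded field of a point charge carries some energy that travels with
the charge and some that leaves it. Rohrlich~\cite{Ro61} and
Teitelboim~\cite{Te70} showed how to tell the two apart at any distance in
an inertial frame. The emitted part of the energy-momentum tensor is
conserved by itself, and flows along the light rays that leave the world
line.

Hirayama~\cite{Hi01} carried this idea over to the Rindler frame, with
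energy defined by the boost Killing field $X$. In rationalized units he
found the power
\begin{equation}
P=\frac{e^2}{6\pi}\,\alpha^\mu\alpha_\mu\,(-X^\nu v_\nu),
\label{hira}
\end{equation}
where $v^\mu$ is the velocity of the charge and $\alpha^\mu$ is its
acceleration relative to the frame. He later obtained the angular
distribution~\cite{Hi02}. Related work is found in
Refs.~\cite{FK91,EG04,Ri22}. All of it concerns four-dimensional flat
spacetime, and Rinehart~\cite{Ri22} has asked for a rigorous extension to
other spacetimes. In higher dimensions, the emitted part is known for
inertial frames, both for even $D$~\cite{Ko08,MM07} and for odd
$D$~\cite{GK20}. For frames with a horizon, the higher-dimensional results
known to us concern static charges~\cite{FZ14} or multipole
expansions~\cite{LS25}.

In this paper we treat the Rindler frame and the static de Sitter frame
together, for all $D\ge4$. The results are as follows.
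\begin{enumerate}
\item[(I)] The power is given by Eq.~(\ref{power}), with the amplitude
determined by Eqs.~(\ref{E1}) and (\ref{bdef}). It leads to a splitting of
the tensor that satisfies the three conditions of Ref.~\cite{Hi01}.
\item[(II)] For even $D$ the amplitude is the finite local expression
(\ref{beven}), and the bound energy is a state function of the charge.
\item[(III)] For even $D$, $P(\tau)=0$ implies $\alpha(\tau)=0$. For odd
$D$, $P(\tau)=0$ holds if and only if $\alpha$ vanishes at all times up to
$\tau$.
\end{enumerate}
For odd $D$ we assume that $\alpha=0$ in the remote past, as it is for a
charge initially at rest in the frame. The motion is otherwise arbitrary.

We use coordinates in which the horizon lies at the null infinity of an
auxiliary flat metric, and in which $\alpha$ is the ordinary
acceleration.\footnote{For Minkowski spacetime this conformal map is well
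known; see, e.g., Ref.~\cite{HM08}. Earlier work is compared with ours in
Appendix~\ref{comparison}.} Maxwell's equations are conformally invariant
only for $D=4$, so in other dimensions the inertial formula cannot simply
be transplanted. We compute the field on the horizon directly.

In \S\ref{splitting} we derive the radiation formula and the splitting.
In \S\ref{implications} we determine the trajectories with no radiation
and evaluate the bound energy, and \S\ref{discussion} contains a
discussion. The longer calculations are in Appendices \ref{retarded},
\ref{six} and \ref{odd}. The signature is $(-,+,\dots,+)$, and we use
\[
\nabla^\mu F_{\mu\nu}=-j_\nu,\qquad
T_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda
-\tfrac14g_{\mu\nu}F_{\lambda\rho}F^{\lambda\rho},\qquad D=2m+2 .
\]
Thus $m\ge1$ is an integer for even $D$ and a half-integer for odd $D$.

\section{Identification of the emitted and bound parts}
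\label{splitting}

\subsection{The two frames and their energy}

Let a dot denote the Minkowski product on $\mathbb R^D$. Fix a nonzero
future-directed causal vector $n$, and put
\begin{equation}
\sigma=-n\cdot x,\qquad K=-n\cdot n\ge0,\qquad
g=\frac{dx\cdot dx}{\sigma^2}\quad(\sigma>0).
\end{equation}
The physical metric $g$ has constant curvature $K$, and the dilation
$X=x^\mu\partial_\mu$ is a Killing field of $g$. Our frame is the interior
of the future cone of the origin, where $X$ is time-like. Its time
coordinate is $\eta=\frac12\ln(-x\cdot x)$, and its energy current is
$-T^{\mu\nu}X_\nu$.

For $K>0$ this is the static patch of de Sitter spacetime. For $K=0$ it is
the Rindler frame. Indeed, in terms of inertial coordinates
$(t,z,{\bf x}_\perp)$, the functions
\[
\sigma=\frac1{z-t},\qquad
\varsigma=z+t+\frac{{\bf x}_\perp^2}{z-t},\qquad
{\bf q}=\frac{{\bf x}_\perp}{z-t}
\]
give $-dt^2+dz^2+d{\bf x}_\perp^2=\sigma^{-2}(-d\sigma\,d\varsigma+d{\bf q}^2)$
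and $e^{2\eta}=(z+t)/(z-t)$.

Let $\bx(s)$ be the smooth time-like world line of the charge, where $s$ is
the proper time of the auxiliary flat metric. A prime denotes $d/ds$. We
write $V=\bx'$, $A=V'$ and $\bs=\sigma(\bx)$. The physical proper time and
velocity are $d\tau=ds/\bs$ and $v=\bs V$. Let $a$ be the physical
acceleration, and define
\begin{equation}
w=-\nabla\ln\sigma,\qquad \kappa=-g(w,v),\qquad \omega=w-\kappa v,\qquad
\alpha=a-\omega .
\end{equation}
For $K=0$, $w$ and $\alpha$ are the vectors so named in Ref.~\cite{Hi01}.
The conformal transformation law of the connection gives
\begin{equation}
\alpha=\bs^2A.
\label{alphaA}
\end{equation}
Hence $\alpha=0$ describes the straight lines in the coordinates $x$. The
observers at rest in the frame are the rays from the origin.

We assume that the world line is straight in the remote past, and choose
$s=0$ where it meets $\sigma=0$. This point has $\tau=-\infty$. For even
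$D$ the assumption is immaterial, since the field is local. The power is
always evaluated at an instant when the charge is inside the frame.

Let $L(\tau)$ be the future light cone of the point $\tau$ of the world
line. Its generators are labelled by the unit vectors $\nu$ orthogonal to
$v$. Let $\ell$ be the parallel transport of $v+\nu$ along a generator,
and $r$ the corresponding affine distance. In constant curvature the area
element of a section of the cone is $r^{2m}d\Omega$, and
\begin{equation}
\nabla\tau=-\ell,\qquad \nabla_\mu(r^{-2m}\ell^\mu)=0 .
\label{rays}
\end{equation}
The Killing equation shows that $g(X,\ell)$ is constant on each generator.

The conditions that Hirayama imposes on a splitting
$T=T_{\rm bound}+T_{\rm rad}$ are these:
\begin{enumerate}
\item[1.] {\it $T_{\rm rad}=0$ for a charge that stays at rest in the frame.}
\item[2.] {\it The energy of $T_{\rm rad}$ between two neighboring cones is
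independent of $\eta$.}
\item[3.] {\it The energy of $T_{\rm bound}$ between these cones tends to
zero as $\eta\to\infty$.}
\end{enumerate}

\subsection{The retarded field on the horizon}

Let $\chi_+^a(y)=y_+^a/\Gamma(a+1)$, continued analytically in $a$, so that
$\chi_+^{-l-1}=\delta^{(l)}$ for $l=0,1,\dots$. Put
\begin{equation}
Q=-\frac{(x-\bx)\cdot(x-\bx)}{\sigma\bs},\qquad
G(Q)=\frac{1}{2\pi^m}\Bigl(1+\frac{KQ}4\Bigr)^{-m}\chi_+^{-m}(Q).
\end{equation}
The retarded field is
\begin{equation}
F=\frac e2\int G_Q\;dQ\wedge dQ'\;ds,
\label{field}
\end{equation}
where $G_Q=dG/dQ$, $d$ acts on $x$, and the integral extends over the part
of the world line in the past of $x$. This is verified in
Appendix~\ref{retarded}.

To reach the horizon, consider the set
$S=\{k:\ k\cdot k=0,\ n\cdot k=-1\}$. With the metric $dk\cdot dk$, it is a
sphere for $K>0$ and a Euclidean space for $K=0$. Writing $x=un+k/\zeta$
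with $k\in S$, we find
\begin{equation}
g=\frac{2\,du\,d\zeta-K\zeta^2du^2+dk\cdot dk}{(1+Ku\zeta)^2},\qquad
X=u\partial_u-\zeta\partial_\zeta .
\end{equation}
The future horizon is the regular null surface $\zeta=0$, $u>0$. In these
coordinates
\begin{equation}
Q=\frac{2\theta-\zeta\,(un-\bx)\cdot(un-\bx)}{(1+Ku\zeta)\,\bs},\qquad
\theta=u+k\cdot\bx,
\end{equation}
so that $F$ is smooth up to the horizon.

The energy flux through the horizon involves only the components
$E(\varepsilon)=F(\partial_u,\varepsilon)$, with $\varepsilon$ tangent to
$S$. It equals $\int u|E|^2\,du\,dS$. At $\zeta=0$ we have $Q=2\theta/\bs$,
$\partial_uQ=2/\bs$ and $\partial_\varepsilon Q=2\varepsilon\cdot\bx/\bs$.
Therefore
\[
(dQ\wedge dQ')(\partial_u,\varepsilon)
=(\partial_uQ)^2\Bigl(\frac{\partial_\varepsilon Q}{\partial_uQ}\Bigr)'
=\frac{4\,\varepsilon\cdot V}{\bs^2},
\]
and $E(\varepsilon)=2e\int G_Q\,\bs^{-2}\,\varepsilon\cdot V\,ds$. With
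$c_m=\frac12(2\pi)^{-m}$, this reads
\begin{equation}
E(\varepsilon)=c_me\int
\frac{\bs^{m-1}\,(1+K\theta/\bs)}{(1+K\theta/2\bs)^{m+1}}\;
\chi_+^{-m-1}(\theta)\;\varepsilon\cdot V\,ds .
\label{E1}
\end{equation}
For $K=0$ it is a derivative of order $m$ along the generators of the
horizon, of fractional order when $D$ is odd.

A second form displays the role of $\alpha$. The vector $N=\bs k+\theta n$
satisfies $Q'=2N\cdot V/\bs^2$ and $N'\cdot V=0$, and $N\cdot V<0$ for
$\theta\ge0$. Hence $E(\varepsilon)=e\int G'\,(\varepsilon\cdot V)/(N\cdot V)\,ds$.
We integrate by parts. There is no boundary term, because $Q\to\infty$ and
$G\to0$ as $s\to0$. This gives
\begin{equation}
E(\varepsilon)=e\int G(Q)\,
\frac{(\varepsilon\cdot V)(N\cdot A)-(\varepsilon\cdot A)(N\cdot V)}
{(N\cdot V)^2}\,ds .
\label{E2}
\end{equation}
Only the parts of the history with $\alpha\ne0$ contribute.

\subsection{Radiation formula and splitting}

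Fix the instant of emission. Dilations are isometries that preserve $X$, so
we may take $\bs=1$ at this instant. The two metrics then agree at the
charge, and $w=n$, $v=V$, $\alpha=A$ there. We use this normalization in
all formulae written in the rest frame of the charge.

The cone $L(\tau)$ meets the horizon at $u=-k\cdot\bx$. We parametrize $S$
by
\begin{equation}
k=\rho\,\ell,\qquad \ell=v+\nu,\qquad \rho=\frac1{\kappa-\omega\cdot\nu}.
\end{equation}
Here $\rho$ is the affine distance from the charge to the horizon. We have
$dS=\rho^{2m}d\Omega$, $u=-\rho\,X\cdot\ell$ and $du=\rho\,d\tau$. A vector
$\he$ orthogonal to $v$ and $\nu$ corresponds to the tangent vector
$\varepsilon=\he+(\omega\cdot\he)k$ of $S$, which has the same length.
Define the amplitude $b(\tau,\nu)$, orthogonal to $v$ and $\nu$, by
\begin{equation}
c_me\;b\cdot\he=\rho^{m+1}E(\varepsilon)\big|_{u=-k\cdot\bx}.
\label{bdef}
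\end{equation}
The energy that crosses the horizon between $L(\tau)$ and $L(\tau+d\tau)$
is then $P\,d\tau$, where
\begin{equation}
P=c_m^2e^2\int(-X\cdot\ell)\,|b|^2\,d\Omega .
\label{power}
\end{equation}
The factor $-X\cdot\ell$ is strictly positive, because $X$ is time-like at
the charge.

We now transport $b$ in parallel along the rays and set
\begin{equation}
F_{\rm rad}=\frac{c_me}{r^m}\,b\wedge\ell,\qquad
T_{\rm rad}^{\mu\nu}=\frac{c_m^2e^2}{r^{2m}}\,|b|^2\,\ell^\mu\ell^\nu,\qquad
T_{\rm bound}=T-T_{\rm rad}.
\label{split}
\end{equation}
Here $T_{\rm rad}$ is the energy-momentum tensor of $F_{\rm rad}$.
Condition 1 follows from Eq.~(\ref{E2}). By Eq.~(\ref{rays}),
$T_{\rm rad}$ is conserved off the world line and has no flux through the
cones. Its energy between $L(\tau)$ and $L(\tau+d\tau)$ is $P\,d\tau$ on
every slice, which is condition 2.

The slice of time $\eta$ is $\zeta=2u/(e^{2\eta}-Ku^2)$. As $\eta\to\infty$
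it converges smoothly to the horizon, uniformly for $(u,k)$ in compact
sets. The total energy between the two cones thus tends to $P\,d\tau$, and
this is condition 3. For $K=0$ there is one ray, parallel to $w$, that
never meets the horizon; Appendix~\ref{retarded} shows that no energy
concentrates on it.

The same argument works in each element of solid angle, and in this form
the conditions determine the splitting. A conserved tensor
$f\ell^\mu\ell^\nu$ has $fr^{2m}$ constant on each ray, and condition 3
fixes the constant. This establishes (I).

\subsection{Even dimensions}

For integer $m$ we have $\chi_+^{-m-1}=\delta^{(m)}$. We expand the
prefactor in Eq.~(\ref{E1}) with the help of
\begin{gather*}
\frac{1+y}{(1+y/2)^{m+1}}
=\sum_{j\ge0}\frac{(m+j-1)!\,(m-j)}{m!\,j!}\Bigl(-\frac y2\Bigr)^j,\\
\theta^j\delta^{(m)}(\theta)=\frac{(-1)^jm!}{(m-j)!}\,\delta^{(m-j)}(\theta)
\qquad(j\le m).
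\end{gather*}
Let $p(s)=-\ell\cdot V(s)$, so that $p=1$ at the instant of emission. Then
Eq.~(\ref{bdef}) becomes
\begin{equation}
b\cdot\he=\sum_{j=0}^{m-1}\frac{(m+j-1)!}{j!\,(m-j-1)!}
\Bigl(\frac{K\rho}2\Bigr)^{j}
\Bigl(\frac1p\frac d{ds}\Bigr)^{m-j}
\Bigl[\bs^{m-1-j}\Bigl(\frac{\he\cdot V}{p}-\rho\,\omega\cdot\he\Bigr)\Bigr].
\label{beven}
\end{equation}
The quantities $\ell$, $\he$, $\rho$ and $\omega$ are held fixed in the
differentiation. In the Rindler frame only the term $j=0$ is present.

Let a subscript $T$ denote the part orthogonal to $v$ and $\nu$. For $D=4$
we get $b=\alpha_T$. This gives Eq.~(\ref{hira}), for $K>0$ as well as for
$K=0$, and $F_{\rm rad}$ is Hirayama's radiation field when $K=0$.

For $D=6$ we use $\bs'=\kappa$, $\bs''=-\omega\cdot\alpha$ and
$p'=-\nu\cdot\alpha$. The part of $A'$ orthogonal to $v$ is
$\dot\alpha-\kappa\alpha$, where $\dot\alpha$ is the Fermi--Walker
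derivative with respect to $\tau$. The result is
\begin{equation}
b=\dot\alpha_T+(\kappa+K\rho+3\nu\cdot\alpha)\,\alpha_T
+\rho\,(\omega\cdot\alpha-\kappa\,\nu\cdot\alpha)\,\omega_T .
\label{bsix}
\end{equation}
In the Rindler frame $\omega=\kappa\hz$, with $\hz$ a unit vector. Write
$\alpha=\alpha_z\hz+\alpha_t$ with $\alpha_t\perp\hz$, and put
$B=\dot\alpha+\kappa\alpha+\kappa\alpha_z\hz$. The angular integration of
Appendix~\ref{six} gives
\begin{align}
P&=\frac{e^2}{24\pi^2}\bigl[(-X\cdot v)\,{\cal A}-X\cdot{\cal B}\bigr],
\label{Psix}\\
{\cal A}&=\frac45B^2+\frac{36}{35}(\alpha^2)^2
+\frac\kappa{10}\,\alpha_t\cdot(B+3\kappa\alpha_t-9\alpha_z\alpha_t),
\nonumber\\
{\cal B}&=\frac67(B\cdot\alpha)\alpha-\frac6{35}\alpha^2B
+\frac\kappa{70}\bigl[\alpha_t\cdot(7B+7\kappa\alpha_t-3\alpha_z\alpha_t)\bigr]\hz
\nonumber\\
&\quad-\frac\kappa{35}\,(14B_z+6\alpha_z^2-3\alpha_t^2)\,\alpha_t .\nonumber
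\end{align}
This is not the inertial formula with $a$ replaced by $\alpha$. It depends
separately on the strength and the direction of the acceleration of the
frame.

\section{Physical consequences}
\label{implications}

\subsection{Trajectories with no radiation}

By Eq.~(\ref{E2}), a charge with $\alpha\equiv0$ does not radiate in any
dimension. By Eq.~(\ref{alphaA}), its world line is $\bx=x_0+sV$ with
$\sigma(x_0)=0$. This is an orbit of the Killing field
$(x-x_0)^\mu\partial_\mu$, which has the same future horizon as $X$. We now
state the converse.

\medskip\noindent
{\bf Theorem.} {\it Let $K\ge0$ and $D\ge4$, and let the charge be inside
the frame at the proper time $\tau_0$.
\begin{enumerate}
\item[\rm(a)] If $D$ is even and $P(\tau_0)=0$, then $\alpha(\tau_0)=0$.
Thus $P$ vanishes on an open interval if and only if $\alpha$ vanishes
there.
\item[\rm(b)] If $D$ is odd, and $\alpha=0$ in the remote past, then
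$P(\tau_0)=0$ if and only if $\alpha(\tau)=0$ for all $\tau\le\tau_0$.
\end{enumerate}}

We prove (a). If $P=0$, then $b$ vanishes for all $\nu$. The expression
(\ref{beven}) is rational in $\nu$ and linear in $\he$, so it also vanishes
on the complexified sphere. Take orthonormal vectors $e_1,e_2,e_3$
orthogonal to $v$, and put
\[
q=e_1+ie_2,\qquad \nu=e_3+\lambda q,\qquad \he=q .
\]
If $\omega\ne0$, choose them so that $\omega\cdot q\ne0$; then
$\rho=O(\lambda^{-1})$ as $\lambda\to\infty$. If $\omega=0$, then $\rho$ is
constant and $\omega\cdot\he=0$.

Every derivative of $p$ is affine in $\lambda$. Consider a function $f(s)$
that is independent of $\lambda$. At the instant of emission,
$(p^{-1}d/ds)^lf$ has degree at most $l-1$ in $\lambda$. If $f$ vanishes at
that instant, the same is true of $(p^{-1}d/ds)^l(f/p)$, and the only term
that can reach degree $l-1$ is $(2l-1)!!\,(-p')^{l-1}f'$. We apply these
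facts to Eq.~(\ref{beven}), noting that $\he\cdot V$ vanishes at the
instant of emission. This gives
\begin{equation}
b\cdot\he=(2m-1)!!\,(q\cdot\alpha)^m\lambda^{m-1}+O(\lambda^{m-2}).
\end{equation}
Hence $q\cdot\alpha=0$. The admissible $q$ span the complexified rest
space, so $\alpha=0$.

Part (b) is proved in Appendix~\ref{odd}. It says more than that the power
depends on the past. In the dipole approximation, contributions from
different times can cancel at isolated instants. The exact amplitude never
allows them to cancel in all directions at once.

In particular, for odd $D$ no formula local in $\tau$ can give the power.
A charge that has been displaced and brought back to rest has $P>0$ at all
later times, while an undisturbed charge at the same place has $P=0$.

\subsection{Bound energy as a state function}

Teitelboim confirmed the bound character of his splitting by showing that
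the bound momentum depends only on the present state of the charge.
Hirayama proposed the same test for the Rindler frame, and inferred a
Schott term from the Lorentz--Dirac equation (\S3.2 of Ref.~\cite{Hi01}).
We carry out the test from the field, for all even $D$.

Suppose that the charge is initially at rest in the frame. Let
$r_\eta(\nu)$ be the distance at which $L(\tau)$ meets a later slice of
time $\eta$, and define
\begin{equation}
{\cal E}(\tau,\eta)=\int d\Omega\int_{r_\eta}^{\rho}T(X,\ell)\,r^{2m}\,dr .
\label{cone}
\end{equation}
This integral converges; for $K=0$, see Appendix~\ref{retarded}. Apply
Gauss's theorem to the current of $T_{\rm bound}$, in the region between
the cones $L(\tau_1)$ and $L(\tau)$ and the slices $\eta$ and $\eta_1$.
Here $\tau_1<\tau$ and $\eta<\eta_1$. We have $T_{\rm rad}(X,\ell)=0$, and
by condition 3 the contribution of the slice $\eta_1$ disappears as
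$\eta_1\to\infty$. The bound energy between the cones at time $\eta$ is
therefore ${\cal E}(\tau,\eta)-{\cal E}(\tau_1,\eta)$.

Now let $\tau_1\to-\infty$. The field on the early cones is static, so
${\cal E}(\tau_1,\eta)$ is the tail of a fixed convergent integral and
tends to zero. These cones sweep out the whole slice. Hence {\it the bound
energy on the slice $\eta$, outside the cone $L(\tau)$, equals
${\cal E}(\tau,\eta)$}. For even $D$ the kernel in Eq.~(\ref{field}) is
supported at $Q=0$. The field on $L(\tau)$, and with it ${\cal E}$, then
depends only on the position of the charge and its first $m+1$ derivatives
at $\tau$. This completes (II).

By conservation, the slice may be deformed near the charge, provided that
$r_\eta$ is replaced by the new intersection with the cone. As an example,
take the four-dimensional Rindler frame, where
$T(X,\ell)=e^2(-X\cdot\ell)/32\pi^2r^4$. Cut the cone $L(\tau-r_0)$ by the
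hyperplane through the point $\tau$ orthogonal to $v(\tau)$. The cut is a
small sphere, on which $1/r=1/r_0-a\cdot\nu+O(r_0)$. Equation~(\ref{cone})
gives
\[
{\cal E}=\frac{e^2}{8\pi}
\Bigl[(-X\cdot v)\Bigl(\frac1{r_0}-\kappa\Bigr)+\frac13X\cdot\alpha\Bigr]_{\tau-r_0}
+O(r_0).
\]
Using $d(X\cdot v)/d\tau=X\cdot a$ and $\kappa(-X\cdot v)=1+X\cdot\omega$,
we obtain at the time $\tau$
\begin{equation}
{\cal E}=\frac{e^2}{8\pi r_0}(-X\cdot v)+\frac{e^2}{6\pi}X\cdot\alpha
-\frac{e^2}{8\pi}+O(r_0).
\label{schott}
\end{equation}
The second term is the Schott term anticipated in Ref.~\cite{Hi01}.

\section{Discussion}
\label{discussion}

Three features of the four-dimensional Rindler result hold in every
dimension, and in de Sitter spacetime. The power is nonnegative, the tensor
splits in accordance with conditions 1--3, and the motions with no
radiation are those with $\alpha=0$. The simple dependence on $\alpha^2$ is
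special to $D=4$, and locality in time is special to even $D$.

The usual thought experiments on the equivalence principle therefore have
the same outcome for all $D\ge4$. A charge that stays at rest in the frame
does not radiate. A freely falling charge has $\alpha=-\omega$, where
$\omega^2=\kappa^2-K$. It always radiates in the Rindler frame. In the de
Sitter frame it radiates unless its velocity is parallel to $n$, that is,
unless it tends to the center of the static patch.

Our proofs do not cover $D=3$, where the argument of Appendix~\ref{odd}
fails. Nor do they cover anti-de Sitter spacetime, where waves return from
the boundary, or rotating frames and black holes. For odd $D$,
Eq.~(\ref{cone}) still gives the bound energy, but we do not claim that it
is a state function.

\appendix

\section{Properties of the retarded field}
\label{retarded}

\paragraph{Maxwell's equations.}
The function $Q$ is the squared chordal interval of a space of constant
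curvature. With respect to $g$ it satisfies
\[
\nabla\nabla Q=-(2+KQ)\,g,\qquad |\nabla Q|^2=-Q(4+KQ).
\]
Differentiation in $s$ gives $\nabla\nabla Q'=-KQ'g$ and
$g(\nabla Q,\nabla Q')=-(2+KQ)Q'$. It follows that
\begin{multline*}
\nabla^\mu\bigl[G_Q\,(dQ\wedge dQ')_{\mu\nu}\bigr]
=\bigl[\{(2+KQ)G_Q+2mKG\}\nabla_\nu Q\bigr]'\\
-\bigl[Q(4+KQ)G_{QQ}+D(2+KQ)G_Q+2mKG\bigr]\nabla_\nu Q' .
\end{multline*}
Put $y=Q+KQ^2/4$, so that $G$ is a multiple of $\chi_+^{-m}(y)$. The last
bracket equals
\[
(1+Ky)(4yG_{yy}+2DG_y)+2K(yG_y+mG),
\]
which vanishes by homogeneity. The total derivative contributes nothing at
$s=0$, where $Q$ and $dQ$ grow like $1/s$ while $G=O(Q^{-m})$ for $K=0$ and
$G=O(Q^{-2m})$ for $K>0$. The same estimates show that the integral
(\ref{field}) converges.

Thus $F$ is divergence-free off the world line. It is closed, being the
exterior derivative of $\frac e2\int G\,dQ'\,ds$. At short distance $G$
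reduces to the flat retarded Green function $\chi_+^{-m}(Q)/2\pi^m$, and
$\frac12\,dQ'\,ds$ reduces to $v\,d\tau$. The source is therefore the point
charge $e$.

\paragraph{The ray parallel to the Rindler horizon.}
Let $K=0$. In this paragraph we use inertial coordinates and the physical
Minkowski product. Write the field point as $\bx(\tau)+r\ell$, and put
$\Delta=\bx(\tau)-\bx(\tau_1)$, $\vartheta=-\ell\cdot\Delta$ and
$\lambda=-\Delta^2/2\vartheta$. Then $Q=2r\vartheta(1+\lambda/r)$, and
\[
F=-\frac{2e}{r^m}\int G_Q(2\vartheta)\Bigl(1+\frac\lambda r\Bigr)^{-m-1}
\Bigl(\ell+\frac\Delta r\Bigr)\wedge v(\tau_1)\,d\tau_1 .
\]
In the remote past the motion is hyperbolic~\cite{Hi01}. The quantities
$v$, $\Delta$, $\Delta^2$ and $\Delta\wedge v$ are then
$O(e^{\kappa|\tau_1|})$, with $\kappa$ constant. For $\ell$ near the
direction of $w$, $\vartheta$ is bounded below by a positive multiple of
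this exponential. Uniformly in such directions we obtain
\[
F=F_0+F_1,\qquad F_0=r^{-m}\beta\wedge\ell,\qquad F_1=O(r^{-m-1}),
\]
with $\beta$ bounded. Moreover $\beta\cdot\ell=0$, since it is the integral
of a total derivative.

The energy on a slice, per unit $\tau$ and solid angle, is
$r^{2m}T(X,X)/(-X\cdot\ell)$. Now $T(X,X)$ is a nonnegative quadratic form
in $F$, so it is at most twice the sum of its values for $F_0$ and $F_1$.
The first value is $r^{-2m}\beta^2(X\cdot\ell)^2$. The second is
$O(r^{-2m})$, because $X=O(r)$. The energy per solid angle is thus bounded
uniformly in $\eta$, and dominated convergence gives condition 3.

Similarly, $T(X,\ell)$ is a nonnegative quadratic form that vanishes on
$F_0$. It therefore equals its value on $F_1$, which is $O(r^{-2m-1})$. The
radial integral in Eq.~(\ref{cone}) is then $O(\ln\rho)$ near the
exceptional direction, and this is integrable over the sphere.

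\section{Angular integration in six dimensions}
\label{six}

Let $K=0$ and $\mu=\hz\cdot\nu$. Equation~(\ref{bsix}) reads
$b=b_1+b_2+b_3$, where
\[
b_1=B_T,\qquad b_2=3(\nu\cdot\alpha)\alpha_T,\qquad
b_3=-\frac{\kappa\,(\nu\cdot\alpha_t)}{1-\mu}\,\hz_T .
\]
Write $\nu=\mu\hz+(1-\mu^2)^{1/2}\hat e$. The averages over $S^4$ that we
need are $\langle\mu^2\rangle=1/5$, $\langle\mu^4\rangle=3/35$,
$\langle\hat e_i\hat e_j\rangle=\delta_{ij}/4$, and
$\langle\hat e_i\hat e_j\hat e_k\hat e_l\rangle
=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/24$.
The denominators $1-\mu$ cancel after the average over $\hat e$, and we
find
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
f&\langle f\rangle&\langle f\nu\rangle\\ \hline
b_1^2&\frac45B^2&0\\
b_2^2&\frac{36}{35}(\alpha^2)^2&0\\
b_3^2&\frac3{10}\kappa^2\alpha_t^2&\frac1{10}\kappa^2\alpha_t^2\,\hz\\
2b_1\cdot b_2&0&\frac67(B\cdot\alpha)\alpha-\frac6{35}\alpha^2B\\
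2b_1\cdot b_3&\frac1{10}\kappa B\cdot\alpha_t&
\frac1{10}\kappa(B\cdot\alpha_t)\hz-\frac25\kappa B_z\alpha_t\\
2b_2\cdot b_3&-\frac9{10}\kappa\alpha_z\alpha_t^2&
-\frac3{70}\kappa\alpha_z\alpha_t^2\,\hz
-\frac3{35}\kappa(2\alpha_z^2-\alpha_t^2)\alpha_t
\end{array}
\]
The two columns sum to ${\cal A}$ and ${\cal B}$. Since
$c_2^2\,{\rm Vol}(S^4)=1/24\pi^2$, Eq.~(\ref{Psix}) follows. Setting
$\kappa=0$ and taking $X$ to be a translation, we recover the inertial
formula of Kosyakov [Eq.~(84) of the second paper in Ref.~\cite{Ko08}],
after conversion of the unit of charge.

\section{Proof of the theorem for odd dimensions}
\label{odd}

One direction of (b) follows from Eq.~(\ref{E2}). For the other, let
$m\ge3/2$ be a half-integer, and suppose that $P=0$ at $s=s_0$. Put
$R(s)=\bx(s_0)-\bx(s)$, which is time-like for $0\le s<s_0$, and
$\theta=-k\cdot R$. Since $1/\Gamma(-m)\ne0$, Eq.~(\ref{E1}) gives
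\begin{equation}
\fp\int_0^{s_0}
\frac{\bs^{2m-1}(\bs+K\theta)}{[\theta\,(2\bs+K\theta)]^{m+1}}\;
\varepsilon\cdot V\,ds=0
\label{silent}
\end{equation}
for all $k\in S$ and all tangent vectors $\varepsilon$. Here $\fp$ is the
Hadamard finite part at $s_0$. Only half-integer powers of $s_0-s$ occur,
so the finite part is invariant under smooth changes of variable. We must
show that the world line is straight.

We use the following standard fact~\cite{AFP}: a distribution whose first
derivatives are all measures is a locally integrable function.

\subsection{A lemma on hyperbolic space}

Let $H$ be the hyperboloid of future unit vectors $\gamma$. Its dimension
is $2m+1\ge4$.

\medskip\noindent
{\bf Lemma.} {\it Let $Z\subset H$ be a compact set of finite
two-dimensional Hausdorff measure, and let $a>0$. Let $\Lambda$ be a
distribution supported in $Z$ that annihilates $(-k\cdot\gamma)^{-a}$ for
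every future null vector $k$. If, on an open set $O$, $\Lambda$ is a sum of
measures and first derivatives of measures, then $\Lambda=0$ on $O$.}

\medskip\noindent
{\it Proof.} The functions $(-k\cdot\gamma)^{-a}$ solve ${\cal L}\psi=0$,
where ${\cal L}=\Delta_H-a(a-2m)$. Take an open ball containing $Z$, with
radial coordinate $\varrho$ about its center. There these functions take
the form $(\cosh\varrho-\sinh\varrho\cos\phi)^{-a}$. Integrating over the
direction of $k$ against a spherical harmonic of degree $l$ gives the
regular separated solution of that degree. It is not zero, since the
binomial coefficient $a(a+1)\cdots(a+l-1)/l!$ is not zero. Every solution
in the ball is a sum of separated solutions, converging with all
derivatives on compact subsets. Hence $\Lambda$ annihilates every solution
in the ball.

Let ${\cal G}$ be a fundamental solution of ${\cal L}$ that depends only on
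the distance, and put $\psi={\cal G}*\Lambda$. By what we have just shown,
$\psi$ vanishes outside the ball. It is real analytic on $H\setminus Z$,
and this set is connected because $Z$ has codimension at least two. So
$\psi=0$ off $Z$. On $O$, $\psi$ is a locally integrable function, because
${\cal G}$ and its gradient are locally integrable. As $Z$ has zero volume,
$\psi=0$ on $O$, and $\Lambda={\cal L}\psi=0$ there. \hfill$\square$

\subsection{The Rindler frame}

Let $K=0$. The direction $\gamma(s)=R/|R|$ traces a smooth curve $Z$ in
$H$, ending at $\gamma_0=V(s_0)$. Choose orthonormal space-like vectors
$e_1,\dots,e_{2m}$ orthogonal to $n$. The vector
$\varepsilon=e_i+(e_i\cdot k)n$ is tangent to $S$, and
\[
\varepsilon\cdot V=k\cdot W_i,\qquad W_i=(n\cdot V)e_i-(e_i\cdot V)n .
\]
For a smooth function $\psi$ on $H$, put $\Psi(R)=|R|^{-m}\psi(R/|R|)$ and
\[
\Lambda_i(\psi)=\fp\int_0^{s_0}\bs^{m-1}\,(W_i^\mu\partial_\mu\Psi)(R(s))\,ds .
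\]
Near $s_0$ the integrand is $(s_0-s)^{-m-1}$ times a smooth function. Thus
$\Lambda_i$ is a distribution supported in $Z$, and it has order at most
one away from $\gamma_0$. Equation~(\ref{silent}) says that it annihilates
$(-k\cdot\gamma)^{-m}$ for $k\in S$, and hence for all null $k$, by scaling
and continuity. By the lemma, $\Lambda_i=0$ away from $\gamma_0$.

Consider the functions $y^j=e_j\cdot R/(-n\cdot R)$ on $H$. They satisfy
$W_i^\mu\partial_\mu y^j=(n\cdot V)\delta_{ij}/(-n\cdot R)$. Take
$\psi=\chi\,h(y)$, where $\chi\ge0$ is a cutoff that vanishes near
$\gamma_0$ and $h$ is a test function on $\mathbb R^{2m}$. Then
$\Lambda_i(\psi)=0$ gives
\[
\Bigl|\int\partial_ih\;d{\mathfrak m}\Bigr|\le C\sup|h|\qquad(i=1,\dots,2m),
\]
where ${\mathfrak m}$ is the image under $y$ of the {\it nonnegative}
measure
\[
\chi(\gamma(s))\;\frac{\bs^{m-1}\,(-n\cdot V)}{|R|^m\,(-n\cdot R)}\;ds .
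\]
All first derivatives of ${\mathfrak m}$ are therefore measures, so
${\mathfrak m}$ has an integrable density. But it is supported on a curve
in $\mathbb R^{2m}$, with $2m\ge3$. Hence ${\mathfrak m}=0$. The fraction
above is strictly positive for $0<s<s_0$, so $\chi(\gamma(s))=0$ for every
such $\chi$. We conclude that $\gamma(s)\equiv\gamma_0$, and the world line
is straight.

\subsection{The de Sitter frame}

Rescale to $K=1$ and take $n=\partial_0$, so that $k=(1,\nu)$ with $\nu$ a
unit spatial vector. We parametrize the world line by
$\sigma=\bx^0\in[0,\sigma_0]$, and a prime now means $d/d\sigma$. Write
$R=(t,\bR)$ with $t=\sigma_0-\sigma$. Let $\gamma_0=\lim_{t\to0}\bR/t$, and
let $I$ be the segment from $0$ to $\gamma_0$ in the unit ball. We identify
this ball with $H$ by ${\bf y}\mapsto(1,{\bf y})/\sqrt{1-{\bf y}^2}$.

\paragraph{Reduction to motion on a line.}
For $\beta>\sigma$, Feynman's parameter formula gives
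\[
\int_{-\sigma}^{\sigma}\frac{(\sigma^2-\xi^2)^{m-1}}{(\beta+\xi)^{2m+1}}\,d\xi
=\frac{C_m\,\sigma^{2m-1}\beta}{(\beta^2-\sigma^2)^{m+1}},\qquad C_m>0 .
\]
With $\beta=\sigma+\theta=\sigma_0-\nu\cdot\bR$, the right-hand side is the
kernel in Eq.~(\ref{silent}). We are thus led to put
$M=[\sigma^2-(\xi-\sigma_0)^2]^{m-1}$ and to define, for a smooth vector
field ${\bf Y}$ on the ball,
\[
J({\bf Y})=\fp\int_0^{\sigma_0}d\sigma\int_{\sigma_0-\sigma}^{\sigma_0+\sigma}
\frac{M\,d\xi}{\xi^{2m+1}}\;\bR'\cdot{\bf Y}(\bR/\xi).
\]
The substitution $1/\xi=\lambda/t+(1-\lambda)/(\sigma_0+\sigma)$, with
$0\le\lambda\le1$, shows that the inner integral is $t^{-m-1}$ times a
smooth function near $t=0$. It also shows that the points $\bR/\xi$ fill a
smooth image $Z$ of a rectangle, and that they approach $I$ as $t\to0$.
Hence $J$ is a vector-valued distribution supported in $Z$, and it is a
measure off $I$.

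Equation~(\ref{silent}) says that $J$ annihilates
$\varepsilon\,(1-\nu\cdot{\bf y})^{-2m-1}$ whenever $\varepsilon\perp\nu$.
Choose $\varepsilon=\nu_je_i-\nu_ie_j$, where the $e_i$ are now the spatial
basis vectors. We see that $\partial_jJ_i-\partial_iJ_j$ annihilates
\[
(1-\nu\cdot{\bf y})^{-2m}=(1-{\bf y}^2)^{-m}(-k\cdot\gamma)^{-2m}.
\]
The lemma, with $a=2m$, shows that $J$ has zero curl off $I$. On a small
ball disjoint from $I$, $J$ is then the gradient of a locally integrable
function. This function is constant on the complement of $Z$, which is
connected and has full measure. Hence $J=0$ off $I$.

Now let $h\ge0$ be a test function supported off $I$. We have
$\bR'\cdot\nabla h(\bR/\xi)=\xi\,\partial_\sigma[h(\bR/\xi)]$, and an
integration by parts in $\sigma$ gives
\[
0=-J(\nabla h)=\iint\xi^{-2m}\,(\partial_\sigma M)\,h(\bR/\xi)\,d\sigma\,d\xi .
\]
Because $m>1$, there is no boundary term, and $\partial_\sigma M$ is
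positive and integrable. It follows that $Z\subset I$. If $\gamma_0=0$,
then $\bR\equiv0$ and we are done. Otherwise
\[
\bR=t\,f(t)\,\gamma_0,\qquad 0\le f\le1,\qquad f(0)=1,
\]
with $f$ smooth. It remains to prove that $f\equiv1$.

\paragraph{Motion on a line.}
Put $\Phi(\sigma,\xi)=\sigma^{2m-1}[(\sigma_0-\xi)^2-\sigma^2]^{-m}$ and
$\mu=\nu\cdot\gamma_0$. The kernel in Eq.~(\ref{silent}) is a multiple of
$\Phi_\xi(\sigma,\mu tf)$. The total derivative of $\Phi(\sigma,\mu tf)$
has zero finite-part integral. Therefore Eq.~(\ref{silent}) implies
\begin{equation}
\fp\int_0^{\sigma_0}\Phi_\sigma(\sigma,\mu tf)\,d\sigma=0
\label{line}
\end{equation}
for $|\mu|<|\gamma_0|$. By analyticity it holds for all $|\mu|<1$. In terms
of $\theta=t(1-\mu f)$, the integrand is
\[
\Phi_\sigma=\frac{(2m-1)\,\sigma^{2m-2}}{[\theta(\theta+2\sigma)]^{m}}
+\frac{2m\,\sigma^{2m}}{[\theta(\theta+2\sigma)]^{m+1}},
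\]
which is a strictly decreasing function of $\theta$.

Suppose first that $1-f$ vanishes to finite order at $t=0$, say
$1-f=c\,t^p+\cdots$ with $c>0$ and $p$ a positive integer. Let
$\delta=1-\mu\to0$. For any fixed $t_1>0$, the range $t>t_1$ contributes
$O(\delta^{-m-1})$ to Eq.~(\ref{line}). For small $t_1$, substitute
$t=\delta^{1/p}\tilde t$ in the range $t<t_1$. After multiplication by
$\delta^{m+1+m/p}$, the integral tends to a positive constant times
\[
\fp\int_0^\infty\frac{d\tilde t}{\tilde t^{\,m+1}(1+c\,\tilde t^{\,p})^{m+1}}
=\frac{c^{m/p}\,\Gamma(-m/p)\,\Gamma(m+1+m/p)}{p\,\Gamma(m+1)} .
\]
The limit is justified by smooth convergence for $\tilde t\le1$ and
dominated convergence for $\tilde t\ge1$. Since $m$ is a half-integer,
$m/p$ is not an integer, and this number is finite and nonzero. This
contradicts Eq.~(\ref{line}).

Hence $1-f$ vanishes to infinite order at $t=0$. The straight line
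$f\equiv1$ also satisfies Eq.~(\ref{line}), because it does not radiate.
Subtracting the two equations at $\mu=1/2$, we obtain
\[
\int_0^{\sigma_0}\bigl[\Phi_\sigma(\sigma,t/2)-\Phi_\sigma(\sigma,tf/2)\bigr]
\,d\sigma=0 .
\]
This is an ordinary convergent integral. Its integrand is nonnegative, and
it is positive wherever $f<1$ and $0<\sigma<\sigma_0$. Thus $f\equiv1$,
which completes the proof.

\section{Comparison with earlier work}
\label{comparison}

The vector $\alpha$, conditions 1--3 and Eq.~(\ref{hira}) are due to
Hirayama~\cite{Hi01}. So are the relation between $w$ and the distance to
the horizon, and the use of the conditions in each direction~\cite{Hi02}.
For $D=4$ and $K=0$ our splitting coincides with his, and in general it
differs from that of Fugmann and Kretzschmar~\cite{FK91}. The Schott energy
of the four-dimensional Rindler frame was also discussed by Eriksen and
Gr{\o}n~\cite{EG04}; Eq.~(\ref{schott}) serves here as a check on the
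general argument.

The form of $T_{\rm rad}$ in Eq.~(\ref{split}) is that used for inertial
frames in Refs.~\cite{Te70,Ko08,GK20}, but the amplitude is different. The
dependence of the inertial amplitude on the whole history for odd $D$ is
discussed in Ref.~\cite{GK20}. That dependence does not by itself exclude
the cancellations ruled out by part (b) of the theorem.

The kernel $G$ is the retarded de Sitter counterpart of the
gauge-invariant part of the anti-de Sitter propagator of Ref.~\cite{DF99}.
Freely falling charges in four-dimensional de Sitter spacetime were studied
in Ref.~\cite{ARS10}. Radiation loss and radiation reaction in de Sitter
spacetime of general dimension were studied through multipole expansions in
Ref.~\cite{LS25}. The first step in the proof of the lemma is the known
density of Poisson kernels among eigenfunctions on hyperbolic
space~\cite{He}.

To our knowledge, the exact horizon power and the splitting for $D>4$, the
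formula (\ref{Psix}), the state-function property for $D>4$, and the
theorem of \S\ref{implications} for $D>4$ have not appeared before.

\end{document}
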